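\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\com}{\operatorname{com}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\wt}{\operatorname{wt}}

\begin{document}

\title[Pansu pullback via H\"older's inequality]{Pansu pullback and mollification via H\"older's inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the approximation theorem of Kleiner, M\"uller and Xie, which recovers the Pansu pullback by a Sobolev mapping between Carnot groups from the pullbacks by its center-of-mass mollifications. The whole range of exponents is covered. Instead of blowing up the mapping at almost every point, we show directly that its difference quotients converge in norm; the theorem then follows from H\"older's inequality. For left-invariant forms the argument also gives a rate of convergence.
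\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the analytic basis of the rigidity theory for Sobolev mappings between Carnot groups developed by Kleiner, M\"uller and Xie. In Euclidean space, mollification shows that pullback by a Sobolev mapping with large enough exponent commutes with the exterior derivative \cite{Res}. Following work of Vodopyanov in step two \cite{Vod07}, a substitute for general Carnot groups was found in \cite{KMX1} for exponents above the homogeneous dimension, and in \cite{KMX2} for lower exponents. That result, and its applications to product rigidity and quasiregular mappings, rest on an approximation theorem. Our purpose is to give a simpler proof of this theorem.

We first fix some notation; details are in Section~\ref{sec:prelim}. Throughout, $G$ is a Carnot group of dimension $N$ and homogeneous dimension $\nu$, the set $U\subset G$ is open, $G'$ is a Carnot group of step $m$, and $1\le p<\infty$. Carnot--Carath\'eodory distances are denoted by $d$ and dilations by $\delta_\rho$. The difference quotients of $f:U\to G'$ are the maps
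\[
f_{x,\rho}(z):=\delta_{1/\rho}\big(f(x)^{-1}f(x\,\delta_\rho z)\big).
\]
If $f_{x,\rho}$ converges locally in measure to a graded homomorphism as $\rho\to0$, the limit is the approximate Pansu differential $D_Pf(x)$. For Sobolev mappings it exists almost everywhere \cite{Vod03}, and the Pansu pullback of a form is $f_P^*\omega(x):=D_Pf(x)^*\,\omega(f(x))$.

Mappings into $G'$ are mollified using the center of mass of Buser and Karcher \cite{BK}, in the following form.

\begin{theorem}[{\cite[Theorem 1.1]{KMX2}}]\label{thm:com}
Let $\sigma$ be a probability measure on $G'$ with $\int d(e,y)^m\,d\sigma(y)<\infty$. Then $y\mapsto\log(c^{-1}y)$ is $\sigma$-integrable for all $c\in G'$, and its integral vanishes for exactly one point $c=\com_\sigma$. In exponential coordinates centered at any point, $\com_\sigma$ is a polynomial in the moments of $\sigma$.
\end{theorem}

Replacing averages by centers of mass in the usual convolution at scale $\rho$ gives smooth maps $f_\rho$; see Subsection~\ref{subsec:moll}. The main result is the following.

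\begin{theorem}[Approximation theorem, {\cite[Theorem 1.3]{KMX2}}]\label{thm:main}
Let $f\in W^{1,p}_{\loc}(U;G')$ and $1\le\ell\le N$. Assume that:
\begin{itemize}
\item $\omega$ is a bounded continuous $\ell$-form on $G'$, of weight $\wt(\omega)$;
\item $\eta$ is a left-invariant $(N-\ell)$-form on $G$, and $\wt(\omega)+\wt(\eta)\le-\nu$;
\item $p\ge-\wt(\omega)$ and $\frac1p\le\frac1m+\frac1\nu$.
\end{itemize}
Then, as $\rho\to0$,
\[
f_\rho^*\omega\wedge\eta\longrightarrow f_P^*\omega\wedge\eta\quad\text{in }L^s_{\loc}(U),\qquad s=\frac{p}{-\wt(\omega)}.
\]
For $\ell=N$ and $\eta=1$ we have $f_\rho^*\omega\to f_P^*\omega$ in $L^{p/\nu}_{\loc}(U)$.
\end{theorem}

As in the detailed statement in \cite[Section 4]{KMX2}, a form of weight $\wt(\omega)$ is understood to be homogeneous. Theorem~\ref{thm:refined} is a slightly stronger version, which includes a rate of convergence and, for continuous $f$, inhomogeneous forms.

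The proof in \cite{KMX2} passes to the limit at almost every point and then establishes equi-integrability. It uses Pansu differentiability almost everywhere in the $L^{p^*}$ sense, due to Vodopyanov \cite{Vod03} and reproved in \cite{KMX2} by a compactness argument. It also uses a Poincar\'e--Sobolev inequality for maps into metric spaces, uniform bounds for derivatives of mollified maps, and continuity of mollification from $L^m$ to $C^1$.

We avoid these ingredients by taking limits in norm. There are two steps.
\begin{enumerate}
\item Join $e$ to $z$ by a broken horizontal line. Then $f_{x,\rho}(z)$ is the endpoint of a curve whose velocity is given by translates of the horizontal differential of $f$. Since translation is continuous in $L^p$, the $j$-th layer of $f_{x,\rho}(z)$ converges in $L^{p/j}$ as a function of $x$.
\item If $\alpha$ is left-invariant of weight $-w$, then $(f_\rho^*\alpha\wedge\eta)(x)$ is a power of $\rho$ times a polynomial of degree $w$ in moments of $f_{x,\rho}$. Such a polynomial involves only moments of degree at most $w\le p$, so it converges in $L^{p/w}$ by H\"older's inequality.
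\end{enumerate}
The condition $\frac1p\le\frac1m+\frac1\nu$ serves only to give $f\in L^m_{\loc}$, which is needed to define $f_\rho$. The existence of $D_Pf$, which the statement presupposes, serves only to name a limit that we construct directly.

Several parts of the argument have precedents. The mollification, its behavior under rescaling and the fact that it fixes homomorphisms come from \cite{KMX1}, and the recursion for the center of mass comes from \cite{KMX2}; we include the short proofs. Differentiation along broken horizontal lines goes back to Pansu \cite{Pan}, and absolute continuity on lines for maps between Carnot groups is treated in \cite{Vod99}. For real-valued functions, norm convergence of difference quotients is classical in $\R^n$, and was recently used for transport equations on Heisenberg and Carnot groups in \cite{ASVV,SVV}. What we add is a group-valued version, Proposition~\ref{prop:diff}, and the observation that it suffices for Theorem~\ref{thm:main}.

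\subsection*{Organization of the paper}
Section~\ref{sec:prelim} contains the standard facts we use. The first step above is carried out in Section~\ref{sec:diff}. Section~\ref{sec:com} proves Theorem~\ref{thm:com} and defines $f_\rho$, and Section~\ref{sec:pullback} completes the proof of Theorem~\ref{thm:main}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Carnot groups}
We identify $G$ with its Lie algebra $\fg=\oplus_jV_j$, and $G'$ with $\fg'=\oplus_jV_j'$, by the exponential map. Thus $e=0$, $x^{-1}=-x$, and graded homomorphisms are linear. Lebesgue measure on $G$ is bi-invariant, and $\delta_\rho$ multiplies it by $\rho^\nu$. We write $\pi_j$ for the projection to the $j$-th layer, $|\cdot|$ for a Euclidean norm, and $B\subset G$ for the open unit ball of $d$ about $e$.

Our polynomials have variables with assigned positive integer degrees. A polynomial is \emph{homogeneous of degree $k$} if in each monomial the degrees of the factors add up to $k$. Linear coordinates on the $j$-th layer have degree $j$.

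The following facts hold in every Carnot group; see \cite[Chapter 1]{FS}, in particular Lemma 1.40 there for (C3).
\begin{itemize}
\item[(C1)] $\pi_j(xy)=\pi_jx+\pi_jy+P_j(x,y)$, where the polynomial $P_j$ is homogeneous of degree $j$ and involves only layers below $j$.
\item[(C2)] The metric $d$ is left-invariant, $\delta_\rho$ scales it by $\rho$, and $d(e,x)$ is comparable to $\sum_j|\pi_jx|^{1/j}$.
\item[(C3)] There is $L<\infty$ such that each point of the unit ball is a finite product $Y_1\cdots Y_n$ with $Y_i\in V_1$ and $\sum_i|Y_i|\le L$. By dilation, $V_1$ generates the group.
\end{itemize}

For $u\in L^1([0,n];V_1')$, let $E(u)\in G'$ be the endpoint of the absolutely continuous curve that starts at $e$ and has left-translated velocity $u$. Concatenating velocities multiplies endpoints, $E(\rho u)=\delta_\rho E(u)$, and the constant velocity $Y$ on a unit interval has endpoint $Y$.

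\begin{lemma}\label{lem:endpoint}
There is $C=C(G')$ such that
\[
|\pi_jE(u)-\pi_jE(v)|\le C\,(\|u\|_1+\|v\|_1)^{j-1}\,\|u-v\|_1 .
\]
\end{lemma}

\begin{proof}
By (C1), the curve $c$ with velocity $u$ solves $\pi_j\dot c=R_j(c)u$, where the matrix $R_j$ is a polynomial in the layers below $j$. Thus $c$ is found by successive integrations. By scaling, assume $\|u\|_1+\|v\|_1=1$. Induction on $j$ shows that the $j$-th layers of the two curves are bounded by $C$ and differ by at most $C\|u-v\|_1$ at all times.
\end{proof}

We will use H\"older's inequality in the following form.

\begin{lemma}\label{lem:holder}
Let $Q$ be a homogeneous polynomial of degree $k\le p$, in variables of degrees $k_i\le k$. Over any measure space, $(u_i)\mapsto Q((u_i))$ maps $\prod_iL^{p/k_i}$ to $L^{p/k}$ and is Lipschitz on bounded sets.
\end{lemma}

\begin{proof}
If $k_{i_1}+\dots+k_{i_r}=k$, then $\|u_{i_1}\cdots u_{i_r}\|_{p/k}\le\prod_a\|u_{i_a}\|_{p/k_{i_a}}$. To estimate a difference, change one factor at a time.
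\end{proof}

\subsection{Differential forms on Carnot groups}
A left-invariant form $\alpha$ has \emph{weight} $-w$ if $\delta_\rho^*\alpha=\rho^w\alpha$ for all $\rho>0$. The left-invariant forms have a basis of such homogeneous forms, and boundedness of a general form refers to its coefficients in this basis. A form has weight $-w$ (or weight $\le-w$) if only basis elements of weight $-w$ (or $\le-w$) occur in it. Weights add under wedge products and are preserved by pullback under graded homomorphisms. The volume form $\vol$ of $G$ has weight $-\nu$, so an $N$-form on $G$ of any other weight is zero.

\subsection{Sobolev spaces on Carnot groups}
A measurable map $f:U\to G'$ is in $L^p_{\loc}$ if $d(e,f)$ is. As in \cite{Vod99,KMX2}, it is in $W^{1,p}_{\loc}(U;G')$ if in addition there is $g\in L^p_{\loc}(U)$ such that, for all $y\in G'$ and $X\in V_1$, the distributional derivative of $d(y,f)$ along the left-invariant field $X$ is a function satisfying
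\[
|X\,d(y,f)|\le |X|\,g\quad\text{a.e.}
\]
We always work with Borel representatives.

We recall the embedding theorems for real-valued functions \cite[Sections 5 and 11]{HK}. If $\frac1p\le\frac1m+\frac1\nu$, then $W^{1,p}_{\loc}\subset L^m_{\loc}$. If $p>\nu$, then $W^{1,p}_{\loc}$-functions are locally H\"older continuous, with seminorm controlled by the local $L^p$ norm of the horizontal gradient. Applied to the functions $d(y,f)$, with $y$ in a countable dense set, these show that $f\in W^{1,p}_{\loc}(U;G')$ is in $L^m_{\loc}$ in the first case and has a continuous representative in the second.

\section{Pansu differentiability in norm}\label{sec:diff}

In this section $f\in W^{1,p}_{\loc}(U;G')$, with no restriction on $p\in[1,\infty)$. We begin with the standard description of $f$ along horizontal lines.

\begin{lemma}\label{lem:lines}
The distributional derivatives $h(x)X:=X(\pi_1f)(x)$, $X\in V_1$, define a map $h\in L^p_{\loc}(U;\operatorname{Hom}(V_1,V_1'))$. For each $X\in V_1$, and almost every $x$ such that $x\cdot tX\in U$ for all $t\in[0,1]$,
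\begin{equation}\label{eq:lines}
f(x)^{-1}f(x\cdot X)=E\big([0,1]\ni t\mapsto h(x\cdot tX)X\big).
\end{equation}
\end{lemma}

\begin{proof}
Let $X\neq0$, and choose a hyperplane $H\subset\fg$ that contains $\oplus_{j\ge2}V_j$ but not $X$. By (C1), $(b,t)\mapsto b\cdot tX$ is a diffeomorphism $H\times\R\to G$ with constant Jacobian, and it takes $\partial_t$ to $X$. We work in these coordinates.

A function with locally integrable distributional $t$-derivative is, after modification on a null set, locally absolutely continuous on almost every $t$-line. Apply this to $d(y,f)$ for $y$ in a countable dense subset of $G'$, and take the supremum over $y$. For almost every $b$, on each interval of $\{t:(b,t)\in U\}$, we obtain
\[
d\big(f(b,s),f(b,t)\big)\le|X|\int_s^tg(b,r)\,dr
\]
for all $s<t$ outside a null set. Hence $f(b,\cdot)$ agrees almost everywhere with a continuous curve $c_b$ satisfying this bound for all $s<t$. The map $(b,t)\mapsto c_b(t)$ is measurable, being a limit of averages of $f$ in $t$. By (C2),
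\[
\big|\pi_j\big(c_b(s)^{-1}c_b(t)\big)\big|\le C\Big(|X|\int_s^tg(b,r)\,dr\Big)^j .
\]
So $c_b$ is locally absolutely continuous in the Euclidean sense. Divide by $t-s$ and let $t\downarrow s$, where $s$ is a differentiability point of $c_b$ and a Lebesgue point of $g(b,\cdot)$. We find that the left-translated velocity of $c_b$ lies in $V_1'$ and has norm at most $C|X|g$.

By (C1) this velocity equals $\partial_t\pi_1c_b$, and integration by parts on lines identifies it with $X(\pi_1f)$. This proves the first claim. For almost every $(b,t)$ we have $f=c_b$ at both $t$ and $t+1$, which gives \eqref{eq:lines}.
\end{proof}

For a compact set $K\subset U$ and $r<\dist(K,G\setminus U)$, put
\[
\tau(r):=\sup_{d(e,y)\le r}\|h(\,\cdot\,y)-h\|_{L^p(K)} .
\]
Right translation is continuous in $L^p(G)$, so $\tau(r)\to0$ as $r\to0$. Below, $O(\cdot)$ refers to $\rho\to0$ with $f$ and $K$ fixed, and $L$ is the constant in (C3) for $G$.

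\begin{proposition}\label{prop:diff}
For almost every $x$, the map $h(x)$ extends to a graded homomorphism $\Phi_x:G\to G'$, and $\Phi_x=D_Pf(x)$. For every compact $K\subset U$ and every $j$, the function $(x,z)\mapsto\pi_j\Phi_x(z)$ is in $L^{p/j}(K\times B)$, and
\begin{equation}\label{eq:diff}
\|\pi_jf_{x,\rho}(z)-\pi_j\Phi_x(z)\|_{L^{p/j}(K\times B)}=O(\tau(L\rho)).
\end{equation}
\end{proposition}

Exponents $p/j<1$ are allowed here; H\"older's inequality for products holds for all positive exponents.

\begin{proof}
\emph{Step 1: broken lines.} Fix $Y_1,\dots,Y_n\in V_1$, and let $z=Y_1\cdots Y_n$ and $\Lambda=\sum_i|Y_i|$. Let $\gamma:[0,n]\to G$ be the path from $e$ to $z$ with velocity $Y(t):=Y_i$ on $(i-1,i)$. Then $d(e,\gamma(t))\le\Lambda$. For $x\in K$ and $\Lambda\rho<\dist(K,G\setminus U)$, set
\[
u_{x,\rho}(t):=h(x\,\delta_\rho\gamma(t))\,Y(t),\qquad u_x(t):=h(x)\,Y(t).
\]
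Apply \eqref{eq:lines} with $X=\rho Y_i$ at the points $x\,\delta_\rho\gamma(i-1)$, and multiply the $n$ identities. Since right translations preserve null sets, for almost every $x\in K$ we get
\[
f_{x,\rho}(z)=E(u_{x,\rho}),\qquad\text{while}\qquad E(u_x)=(h(x)Y_1)\cdots(h(x)Y_n).
\]
We have $\|u_x\|_1\le\Lambda|h(x)|$. By Minkowski's inequality, the function $x\mapsto\|u_{x,\rho}-u_x\|_1$ has $L^p(K)$ norm at most $\Lambda\tau(\Lambda\rho)$. Lemma~\ref{lem:endpoint} and H\"older's inequality now give
\begin{multline}\label{eq:word}
\big\|\pi_jf_{x,\rho}(z)-\pi_j\big((h(x)Y_1)\cdots(h(x)Y_n)\big)\big\|_{L^{p/j}(K)}\\
\le C\Lambda^j\big(\|h\|_{L^p(K)}+\tau(\Lambda\rho)\big)^{j-1}\tau(\Lambda\rho).
\end{multline}

\emph{Step 2: the homomorphism.} Since $f_{x,\rho}(e)=e$, letting $\rho\to0$ in \eqref{eq:word} shows that
\begin{equation}\label{eq:relation}
Y_1\cdots Y_n=e\quad\Longrightarrow\quad(h(x)Y_1)\cdots(h(x)Y_n)=e\ \text{ for a.e. }x\in U.
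\end{equation}
Let $\hat G$ be the free Carnot group with first layer $V_1$ whose step is the larger of the steps of $G$ and $G'$. The identity of $V_1$ and the map $h(x)$ extend to graded homomorphisms $\Pi:\hat G\to G$ and $\hat\Phi_x:\hat G\to G'$, and $\Pi$ is onto. Write each vector in a basis of $\ker\Pi$ as a product in $\hat G$ of elements of $V_1$, using (C3). By \eqref{eq:relation}, for almost every $x$ the linear map $\hat\Phi_x$ vanishes on this finite basis. It therefore descends to a graded homomorphism $\Phi_x:G\to G'$ extending $h(x)$.

\emph{Step 3: conclusion.} The entries of $\Phi_x|_{V_j}$ are homogeneous polynomials of degree $j$ in the entries of $h(x)$. Hence $\pi_j\Phi_x(z)$ is in $L^{p/j}(K\times B)$. The product in \eqref{eq:word} equals $\Phi_x(z)$, and for $z\in B$ we may take $\Lambda\le L$. Integrating the $(p/j)$-th power of \eqref{eq:word} over $z\in B$ gives \eqref{eq:diff}.

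Finally, along some sequence $\rho\to0$ we have $f_{x,\rho}(z)\to\Phi_x(z)$ for almost every $(x,z)\in K\times B$. By Fubini's theorem and uniqueness of limits in measure, $\Phi_x=D_Pf(x)$ for almost every $x\in K$.
\end{proof}

\section{Center of mass and mollification}\label{sec:com}

\subsection{Center of mass}
From now on $q$ ranges over the finitely many monomials on $G'$ with $1\le\deg q\le m$. By (C2),
\begin{equation}\label{eq:monomial}
|q(y)|\le C\,d(e,y)^{\deg q}.
\end{equation}
A variable indexed by $q$ is assigned the degree $\deg q$.

\begin{proof}[Proof of Theorem~\ref{thm:com}]
Integrability follows from (C1) and \eqref{eq:monomial}. The equation $\int c^{-1}y\,d\sigma(y)=0$ reads
\[
\pi_jc=\int\big(\pi_jy+P_j(-c,y)\big)\,d\sigma(y),\qquad j=1,\dots,m.
\]
The right side involves only the layers of $c$ below $j$. So there is exactly one solution, and by induction on $j$ it has the form
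\begin{equation}\label{eq:com}
\pi_j\com_\sigma=Q_j\Big(\big(\textstyle\int q\,d\sigma\big)_q\Big),
\end{equation}
where $Q_j$ is a homogeneous polynomial of degree $j$ depending only on $G'$. A simultaneous left translation of $c$ and $y$ does not change $c^{-1}y$, so the same formula holds in exponential coordinates centered at any point.
\end{proof}

\subsection{Mollification}\label{subsec:moll}
Fix $\varphi\in C_c^\infty(B)$ with $\varphi\ge0$, $\int\varphi=1$ and $\varphi(z^{-1})=\varphi(z)$. Let $f\in L^m_{\loc}(U;G')$. For $x$ in $U_\rho:=\{x:\dist(x,G\setminus U)>\rho\}$, define $f_\rho(x)$ as the unique solution of
\begin{equation}\label{eq:moll}
\int_Bf_\rho(x)^{-1}f(x\,\delta_\rho z)\,\varphi(z)\,dz=0 .
\end{equation}
This is the mollification of \cite{KMX1,KMX2}.

\begin{lemma}\label{lem:moll}
\leavevmode
\begin{enumerate}
\item The map $f_\rho$ is smooth, and $f_\rho\to f$ almost everywhere.
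\item If $x\in U_\rho$ and $F=f_{x,\rho}$, then $f_\rho(x\,\delta_\rho y)=f(x)\,\delta_\rho F_1(y)$ for $y$ near $e$.
\item If $\Phi:G\to G'$ is a graded homomorphism, then $\Phi_1=\Phi$.
\end{enumerate}
Here $F_1$ and $\Phi_1$ are the mollifications at scale $1$.
\end{lemma}

\begin{proof}
(1). By \eqref{eq:com}, $f_\rho$ is a polynomial in the ordinary mollifications $\int q(f(x\,\delta_\rho z))\varphi(z)\,dz$ of the functions $q\circ f\in L^1_{\loc}$. These are smooth and converge to $q\circ f$ at its Lebesgue points. The value of the polynomial at the limit is the center of the Dirac mass at $f(x)$, which is $f(x)$.

(2). We have
\[
\big(f(x)\,\delta_\rho F_1(y)\big)^{-1}f(x\,\delta_\rho y\,\delta_\rho z)=\delta_\rho\big(F_1(y)^{-1}F(yz)\big).
\]
Since $\delta_\rho$ is linear, the integral of this against $\varphi(z)\,dz$ vanishes.

(3). As $\varphi$ is even, $\int\Phi(y)^{-1}\Phi(yz)\varphi(z)\,dz=\Phi\big(\int z\,\varphi(z)\,dz\big)=0$.
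\end{proof}

\section{Pansu pullback and mollification}\label{sec:pullback}

Let $y_1,\dots,y_N$ be linear coordinates on $G$. Put $\varphi_0:=\varphi$ and $\varphi_i(z):=\partial_{y_i}\varphi(y^{-1}z)|_{y=e}$ for $1\le i\le N$. The \emph{moments} of $F\in L^m(B;G')$ are the numbers
\[
M_{q,i}(F):=\int_Bq(F(z))\,\varphi_i(z)\,dz,\qquad0\le i\le N,
\]
and $M_{q,i}$ has degree $\deg q$. The next lemma is the only computation with forms that we need.

\begin{lemma}\label{lem:poly}
Let $\alpha$ be a left-invariant $\ell$-form on $G'$ of weight $-w<0$, and let $\eta$ be a homogeneous left-invariant $(N-\ell)$-form on $G$. Set $\kappa:=w-\wt(\eta)-\nu$. There is a homogeneous polynomial $T$ of degree $w$ in the moments such that
\begin{align}
(f_\rho^*\alpha\wedge\eta)(x)&=\rho^\kappa\,T(f_{x,\rho})\vol,\label{eq:Tf}\\
\Phi^*\alpha\wedge\eta&=T(\Phi)\vol,\label{eq:TPhi}
\end{align}
for all $f\in L^m_{\loc}(U;G')$, all $x\in U_\rho$, and all graded homomorphisms $\Phi:G\to G'$. If $\kappa\ne0$, then $T(\Phi)=0$.
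\end{lemma}

\begin{proof}
Let $F$ be an $L^m$ map defined near $\overline B$. By \eqref{eq:com}, for $y$ near $e$ the layer $\pi_jF_1(y)$ is a homogeneous polynomial of degree $j$ in the integrals $\int q(F(z))\varphi(y^{-1}z)\,dz$. By the product rule, $\pi_jF_1(e)$ and all $\partial_{y_i}\pi_jF_1(e)$ are homogeneous polynomials of degree $j$ in the moments of $F$.

By (C1), $\alpha$ has polynomial coefficients. Since $\delta_\rho^*\alpha=\rho^w\alpha$, it is homogeneous of degree $w$ in the coordinates of $G'$ and their differentials, where a differential has the degree of its coordinate. Substituting $F_1$, we obtain
\[
(F_1^*\alpha\wedge\eta)(e)=T(F)\vol
\]
with $T$ homogeneous of degree $w$. Lemma~\ref{lem:moll}(3) now gives \eqref{eq:TPhi}. The left side of \eqref{eq:TPhi} is an $N$-form of weight $-\nu-\kappa$, so it vanishes if $\kappa\ne0$.

Finally, take $F=f_{x,\rho}$ and $\lambda(y):=x\,\delta_\rho y$. Lemma~\ref{lem:moll}(2) gives
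\[
\lambda^*(f_\rho^*\alpha\wedge\eta)=\rho^{\,w-\wt(\eta)}\,F_1^*\alpha\wedge\eta
\]
near $e$. Since $\lambda^*\vol=\rho^\nu\vol$, this proves \eqref{eq:Tf}.
\end{proof}

\begin{theorem}\label{thm:refined}
Let $f\in W^{1,p}_{\loc}(U;G')\cap L^m_{\loc}$ and $1\le w\le p$. Let $\eta$ be a left-invariant $(N-\ell)$-form on $G$ of weight $\le w-\nu$. Let $\omega$ be an $\ell$-form on $G'$ with bounded Borel coefficients that are continuous at $f(x)$ for almost every $x$. Suppose that either
\begin{enumerate}
\item[(a)] $\omega$ has weight $-w$, or
\item[(b)] $\omega$ has weight $\le-w$ and $f$ is continuous.
\end{enumerate}
Then $f_\rho^*\omega\wedge\eta\to f_P^*\omega\wedge\eta$ in $L^{p/w}(K)$ for every compact $K\subset U$. In case (a), if $\omega$ is left-invariant, the error has norm $O(\tau(L\rho))$.
\end{theorem}

The hypothesis on the coefficients covers the situation in \cite[Section 4]{KMX2}, where $\omega$ is continuous on an open set containing $f(U)$ and is extended by zero.

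\begin{proof}
By linearity we may assume that $\eta$ is homogeneous and that $\omega=a\alpha$, where $a$ is a function and $\alpha$ is left-invariant of weight $-w'$. Here $w'=w$ in case (a), and $w'\ge w$ in case (b). Apply Lemma~\ref{lem:poly} to $\alpha$ and $\eta$; then $\kappa\ge w'-w\ge0$. Since $T(\Phi_x)=0$ unless $\kappa=0$, for almost every $x\in K$ and small $\rho\le 1$ we have
\begin{equation}\label{eq:error}
(f_\rho^*\alpha\wedge\eta-f_P^*\alpha\wedge\eta)(x)=\rho^\kappa\big(T(f_{x,\rho})-T(\Phi_x)\big)\vol .
\end{equation}

\emph{Step 1: $w'=w$.} If a moment $M_{q,i}$ occurs in $T$, then $k:=\deg q\le w\le p$. Proposition~\ref{prop:diff} and Lemma~\ref{lem:holder} give
\[
q(f_{x,\rho}(z))\to q(\Phi_x(z))\quad\text{in }L^{p/k}(K\times B).
\]
Since $p/k\ge1$, integration against $\varphi_i(z)\,dz$ is a bounded linear map from $L^{p/k}(K\times B)$ to $L^{p/k}(K)$. Thus
\[
M_{q,i}(f_{x,\rho})\to M_{q,i}(\Phi_x)\quad\text{in }L^{p/k}(K).
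\]
Applying Lemma~\ref{lem:holder} again, we get $T(f_{x,\rho})\to T(\Phi_x)$ in $L^{p/w}(K)$. Each of these three operations is Lipschitz on bounded sets, so \eqref{eq:error} has norm $O(\tau(L\rho))$ in $L^{p/w}(K)$.

\emph{Step 2: $w'>w$, which occurs only in case (b).} Now $T(\Phi_x)=0$. By \eqref{eq:monomial} and H\"older's inequality on $B$, we have $|T(F)|\le C\int_Bd(e,F)^{w'}$. Since $f$ is continuous,
\[
\rho\,d(e,f_{x,\rho}(z))=d\big(f(x),f(x\,\delta_\rho z)\big)\le\varepsilon(\rho)\quad\text{on }K\times B,
\]
with $\varepsilon(\rho)\to0$. Therefore
\[
\rho^\kappa|T(f_{x,\rho})|\le C\,\varepsilon(\rho)^{w'-w}\int_Bd(e,f_{x,\rho}(z))^w\,dz .
\]
By Proposition~\ref{prop:diff} and (C2), $d(e,f_{x,\rho}(z))$ is bounded in $L^p(K\times B)$, so the last integral is bounded in $L^{p/w}(K)$. Hence \eqref{eq:error} again tends to zero in $L^{p/w}(K)$.

\emph{Step 3: the coefficient.} Put $S_\rho:=f_\rho^*\alpha\wedge\eta$ and $S:=f_P^*\alpha\wedge\eta\in L^{p/w}(K)$. Then
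\[
f_\rho^*\omega\wedge\eta-f_P^*\omega\wedge\eta=(a\circ f_\rho)(S_\rho-S)+(a\circ f_\rho-a\circ f)\,S .
\]
The first term tends to zero in $L^{p/w}(K)$ because $a$ is bounded. The second does so by Lemma~\ref{lem:moll}(1) and dominated convergence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The condition $\frac1p\le\frac1m+\frac1\nu$ gives $f\in L^m_{\loc}$, so the first assertion is Theorem~\ref{thm:refined}(a) with $w=-\wt(\omega)$. This includes the second assertion when $\wt(\omega)=-\nu$. If $\wt(\omega)<-\nu$, then $p>\nu$, so we may take $f$ continuous and apply Theorem~\ref{thm:refined}(b) with $w=\nu$.
\end{proof}

\begin{remark}
Continuity cannot be dropped in (b), so homogeneity of $\omega$ is needed in Theorem~\ref{thm:main}. Let $G=\R^3$, let $G'$ be the first Heisenberg group with contact form $\theta=dy_3-\frac12(y_1dy_2-y_2dy_1)$, and let $\varphi$ be radially nonincreasing. Put $u(x)=x_1|x|^{-4/3}$, with positive and negative parts $u_\pm$. The map $f=(u_+,u_-,0)$ is the composition of $u\in W^{1,2}_{\loc}$ with a Lipschitz curve, so $f\in W^{1,2}_{\loc}$. In step two, \eqref{eq:moll} is solved by the ordinary average. For $\eta=dx_2\wedge dx_3$, scaling therefore gives
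\[
f_\rho^*\theta\wedge\eta=\rho^{-5/3}J(x/\rho)\vol,
\]
where $J$ is smooth and $J(0)=-\frac12\big(\int u_+\varphi\big)\big(\int u\,\partial_1\varphi\big)>0$. The $L^2(B)$ norm of this form is at least $c\rho^{-1/6}$, while $f_\rho^*dy_1\wedge\eta$ converges in $L^2(B)$. So the conclusion fails for $\omega=dy_1+\theta$, $w=1$ and $p=2$.
\end{remark}

\begin{thebibliography}{KMX2}

\bibitem[ASVV]{ASVV} L.~Ambrosio, G.~Somma, S.~Verzellesi and D.~Vittone, \emph{Renormalization of contact vector fields with horizontal Sobolev regularity in Heisenberg groups}, arXiv:2602.00804.

\bibitem[BK]{BK} P.~Buser and H.~Karcher, \emph{Gromov's almost flat manifolds}, Ast\'erisque \textbf{81} (1981).

\bibitem[FS]{FS} G.~B.~Folland and E.~M.~Stein, \emph{Hardy spaces on homogeneous groups}, Mathematical Notes 28, Princeton University Press, 1982.

\bibitem[HK]{HK} P.~Haj{\l}asz and P.~Koskela, \emph{Sobolev met Poincar\'e}, Mem. Amer. Math. Soc. \textbf{145} (2000), no.~688.

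\bibitem[KMX1]{KMX1} B.~Kleiner, S.~M\"uller and X.~Xie, \emph{Pansu pullback and rigidity of mappings between Carnot groups}, arXiv:2004.09271.

\bibitem[KMX2]{KMX2} B.~Kleiner, S.~M\"uller and X.~Xie, \emph{Pansu pullback and exterior differentiation for Sobolev maps on Carnot groups}, arXiv:2007.06694.

\bibitem[Pan]{Pan} P.~Pansu, \emph{M\'etriques de Carnot-Carath\'eodory et quasiisom\'etries des espaces sym\'etriques de rang un}, Ann. of Math. (2) \textbf{129} (1989), 1--60.

\bibitem[Res]{Res} Yu.~G.~Reshetnyak, \emph{Space mappings with bounded distortion}, Translations of Mathematical Monographs 73, Amer. Math. Soc., 1989.

\bibitem[SVV]{SVV} G.~Somma, S.~Verzellesi and D.~Vittone, \emph{Transport and flow for horizontal Sobolev contact velocities in Carnot groups}, arXiv:2609.08738.

\bibitem[Vod99]{Vod99} S.~K.~Vodopyanov, \emph{Mappings with bounded distortion and with finite distortion on Carnot groups}, Siberian Math. J. \textbf{40} (1999), 644--677.

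\bibitem[Vod03]{Vod03} S.~K.~Vodopyanov, \emph{Differentiability of maps of Carnot groups of Sobolev classes}, Sb. Math. \textbf{194} (2003), 857--877.

\bibitem[Vod07]{Vod07} S.~K.~Vodopyanov, \emph{Foundations of the theory of mappings with bounded distortion on Carnot groups}, Contemp. Math. \textbf{424} (2007), 303--344.

\end{thebibliography}

\end{document}
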